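\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{The critical curve of nonvariational Emden-Fowler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive radial solutions of the system
\[
-\Delta_p u=|x|^a u^s v^\delta,\qquad -\Delta_q v=|x|^b u^\mu v^m,
\]
where $s,m$ are subcritical. We show that a single curve divides the plane $(\delta,\mu)$. Ground states exist exactly on and above it, the Dirichlet problem in a ball is solvable exactly under it, and ground states with fast decay exist exactly on it. For $p=q=2$, $a=b$ and $s=m>0$, Bidaut-V\'eron and Giacomini proposed two hyperbolas $\mathcal H_s$ and $\mathcal L_s$ as possible limit curves. We prove existence on and above $\mathcal H_s$, which improves their theorem, and nonexistence under $\mathcal L_s$. Off the diagonal the critical curve lies strictly between the two. In general it is not given by an algebraic relation between the exponents.\medskip

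\textbf{Keywords} Quasilinear elliptic systems. Nonvariational problems. Ground states. Sliding method. Heteroclinic orbits.\medskip

\textbf{A.M.S. Subject Classification} 34B15, 34C37, 35B33, 35J47, 35J92.
\end{abstract}

\section{Introduction}

This article deals with the positive \emph{radial} solutions in $\mathbb R^N$ of the system
\[
(S)\left\{
\begin{array}{l}
-\Delta_p u=|x|^a u^s v^\delta,\\
-\Delta_q v=|x|^b u^\mu v^m,
\end{array}\right.
\]
where $1<p,q<N$, $p+a>0$, $q+b>0$, $\delta,\mu>0$, and
\begin{equation}\label{sub}
0\le s<\frac{N(p-1)+p+pa}{N-p},\qquad 0\le m<\frac{N(q-1)+q+qb}{N-q}.
\end{equation}
A solution is \emph{regular} if it is continuous and positive at $0$. A \emph{ground state} (G.S.) is a regular radial solution which is positive on $[0,\infty)$. A \emph{Dirichlet solution} is a regular radial solution, positive on a bounded interval $[0,R)$, with $u(R)=v(R)=0$.

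Let $D=\delta\mu-(p-1-s)(q-1-m)$. We allow positive constant factors in the right-hand sides of $(S)$. This convention matters only for $D=0$, since otherwise the factors are removed by multiplying $u$ and $v$ by constants.\medskip

For $p=q=2$ and $s=m=0$ the system is Hamiltonian, and the existence of G.S. is governed by the critical hyperbola, see \cite{Mi}, \cite{SZ}, \cite{BG}; a proof of the corresponding nonradial result is given in the recent preprint \cite{OA}. Without a variational structure much less is known, see for example \cite{B}, \cite{RZ}, \cite{LV}. Bidaut-V\'eron and Giacomini \cite[Theorem 1.1]{BG} proved for $D>0$ that $(S)$ has a G.S. or a Dirichlet solution. They applied this to the model system
\[
(SN)\left\{
\begin{array}{l}
-\Delta u=|x|^a u^s v^\delta,\\
-\Delta v=|x|^a u^\mu v^s,
\end{array}\right.
\]
for which their main existence result \cite[Theorem 1.5]{BG} gives a G.S. above the curve
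\[
(\mathcal C_s)\qquad\frac{N+a}{\mu+1}+\frac{N+a}{\delta+1}=N-2+\frac{(N-2)s}{2}\min\Big(\frac1{\mu+1},\frac1{\delta+1}\Big).
\]
They left open the determination of the limit curve for existence. As far as we know, even the existence of such a curve has not been proved.\medskip

In Section \ref{red} we recall their reduction of $(S)$ to a quadratic system, based on the unknowns
\[
X(t)=-\frac{ru'}{u},\qquad Y(t)=-\frac{rv'}{v},\qquad t=\ln r.
\]
Any G.S. satisfies $X<n_1:=\frac{N-p}{p-1}$ and $Y<n_2:=\frac{N-q}{q-1}$. We call it \emph{fast} if $X,Y$ have positive limits $X_\infty,Y_\infty$ at $\infty$ and one of the following holds:
\[
(X_\infty,Y_\infty)=(n_1,n_2);\qquad Y_\infty=n_2\text{ and }s\le p-1;\qquad X_\infty=n_1\text{ and }m\le q-1.
\]

In Section \ref{comp} we show that $(X,Y)$ obeys a \emph{comparison principle}, as the profile of a bistable travelling wave does. We use the sliding method of \cite{BN}; see \cite{Ch}, \cite{FZ} for the analogous theory of waves. In Section \ref{glo} we deduce a necessary and sufficient condition of existence.

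\begin{theorem}\label{curve}
Fix $N,p,q,a,b,s,m$ as above. There is a curve $\Gamma$ in the quadrant $\delta,\mu>0$, which is a Lipschitz graph over the line $\delta+\mu=0$, with the following properties.

(i) System $(S)$ has a G.S. if and only if $(\delta,\mu)$ is on or above $\Gamma$. Existence is preserved when $\delta$ or $\mu$ increases.

(ii) It has a Dirichlet solution if and only if $(\delta,\mu)$ is under $\Gamma$. If $D\ne0$, this solution is unique in each ball.

(iii) It has a fast G.S. if and only if $(\delta,\mu)\in\Gamma$.
\end{theorem}

For $p=q=2$ and $s=m=a=b=0$, uniqueness is due to Dalmasso \cite{Da}. An exclusion principle for the same coupling, with Pucci operators, is proved in \cite{MNP}.\medskip

In Section \ref{lap} we turn to explicit conditions when $p=q=2$ and $a=b$. We set
\[
\varrho=\frac{2+a}{N-2},\qquad \sigma=1+2\varrho=\frac{N+2+2a}{N-2}.
\]

\begin{theorem}\label{spec}
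Let $p=q=2$, $a=b$ and $\delta\mu\le(\sigma-s)(\sigma-m)$; in other words, the largest eigenvalue of $\left(\begin{smallmatrix}s&\delta\\ \mu&m\end{smallmatrix}\right)$ is at most $\sigma$. Then $(S)$ has no G.S., unless $s+\delta=\mu+m=\sigma$.
\end{theorem}

In Section \ref{NV} we locate the critical curve $\Gamma_s$ of system $(SN)$. Let $\delta_*=\sigma-s$. In \cite[Remark 7.3]{BG} it is asked whether the limit curve is one of the hyperbolas
\begin{align*}
(\mathcal H_s)\qquad&\frac1{\delta+1-s}+\frac1{\mu+1-s}=\frac{N-2}{N+a-(N-2)s}\qquad(s<1+\varrho),\\
(\mathcal L_s)\qquad&\frac1{\delta+1}+\frac1{\mu+1}=\frac{N-2}{N+a-(N-2)s/2}.
\end{align*}
Their relevant branches can both be written
\begin{equation}\label{pencil}
(\delta-e)(\mu-e)=(\delta_*-e)^2,\qquad\delta,\mu>e,
\end{equation}
with $e=\varrho$ for $\mathcal H_s$ and $e=\varrho-s/2$ for $\mathcal L_s$. Our main result on $(SN)$ is the following.

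\begin{theorem}\label{main}
Let $N>2$, $a>-2$ and $0<s<\sigma$.

(i) The curve $\Gamma_s$ cuts the diagonal at $(\delta_*,\delta_*)$.

(ii) If $s<1+\varrho$, system $(SN)$ has a G.S. on and above $\mathcal H_s$. Moreover $\mathcal H_s$ is strictly above $\Gamma_s$, except at $(\delta_*,\delta_*)$.

(iii) System $(SN)$ has no G.S. on or under $\mathcal L_s$, except at $(\delta_*,\delta_*)$.
\end{theorem}

Thus, when both hyperbolas are defined, they enclose the limit curve and neither is equal to it. The existence region strictly contains the region above $\mathcal C_s$, see Remark \ref{cs}. It also contains the quadrant $\delta,\mu\ge\delta_*$, obtained in \cite[Corollary 5.4]{BG} from \cite{RZ}. Part (iii) improves \cite[Proposition 7.1(i)]{BG}, where the term $s/2$ of $\mathcal L_s$ is replaced by $s$. For $s\ge\sigma$ all the regular solutions are G.S., by \cite[Proposition 1.2]{BG}.\medskip

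In Section \ref{bih} we show that no formula of the usual kind can describe $\Gamma_s$.

\begin{proposition}\label{trans}
Let $N=6$, $a=0$, $\delta=1$, and let $\mu(s)$ be the least $\mu$ for which $(SN)$ has a G.S. Then
\[
\mu(s)=5-\Big(\frac{273}{8}-\frac{405}{16}\ln3\Big)s+o(s)\qquad\text{as }s\to0.
\]
Hence no nonzero polynomial with algebraic coefficients vanishes at $(s,\mu(s))$ for all small $s>0$.
\end{proposition}

The slope is $-6.316\ldots$, whereas $\mathcal C_s$, $\mathcal H_s$ and $\mathcal L_s$ give $-2$, $-6$ and $-8$. A lemma on fixed points, needed for Theorem \ref{curve}(iii), is proved in Section \ref{app}.

\section{The quadratic system\label{red}}

\subsection{Regular trajectories}

From now on $N$ may be real. After a dilation and a multiplication of $u,v$ by constants, any regular solution satisfies
\begin{equation}\label{Sl}
-\Delta_pu=\lambda r^au^sv^\delta,\qquad-\Delta_qv=(1-\lambda)r^bu^\mu v^m,\qquad u(0)=v(0)=1,
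\end{equation}
with $0<\lambda<1$. In this section we also allow $\lambda=0,1$ and $\delta\mu=0$. The first equation means that
\[
u(r)=1-\lambda^{\frac1{p-1}}\int_0^r\rho^{\frac{1+a}{p-1}}\Big(\int_0^1\tau^{N-1+a}(u^sv^\delta)(\rho\tau)\,d\tau\Big)^{\frac1{p-1}}d\rho,
\]
and similarly for the second one. By the contraction principle, (\ref{Sl}) has a unique solution, positive on a maximal interval $[0,R)$. On compact subintervals, $u,v,X,Y$ depend continuously on $(\lambda,s,m,\delta,\mu)$. We write $T=\ln R\le\infty$.

For $0<\lambda<1$ let
\begin{gather*}
Z=\frac{\lambda r^{1+a}u^sv^\delta}{|u'|^{p-1}},\qquad W=\frac{(1-\lambda)r^{1+b}u^\mu v^m}{|v'|^{q-1}},\\
f=sX+\delta Y,\qquad g=\mu X+mY.
\end{gather*}
The system of \cite{BG} is
\[
(M)\qquad X_t=X\alpha,\qquad Y_t=Y\beta,\qquad Z_t=-Z\zeta,\qquad W_t=-W\chi,
\]
where
\begin{align*}
\alpha&=X-n_1+\frac Z{p-1},&\zeta&=Z+f-N-a,\\
\beta&=Y-n_2+\frac W{q-1},&\chi&=W+g-N-b.
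\end{align*}
Set $k_1=\frac{p+a}{p-1}$ and $k_2=\frac{q+b}{q-1}$. As $r\to0$ we have, with $c_1,c_2>0$,
\begin{equation}\label{start}
X\sim c_1r^{k_1},\qquad Y\sim c_2r^{k_2},\qquad(Z,W)\to(N+a,N+b).
\end{equation}
Moreover
\begin{equation}\label{Zint}
\frac1{Z(t)}=\int_{-\infty}^t\exp\Big(\int_\tau^t(f-N-a)\Big)d\tau,
\end{equation}
and similarly for $W$. Hence $Z\le N+a$, $W\le N+b$, and
\begin{equation}\label{ric}
X(X-n_1)\le X_t\le X(X+k_1),\qquad Y(Y-n_2)\le Y_t\le Y(Y+k_2).
\end{equation}
Inequalities (\ref{ric}) also hold for $\lambda=0,1$. They show that $R=\infty$ if and only if $X\le n_1$ and $Y\le n_2$ on $(-\infty,T)$. For a G.S. these bounds are strict, since $Z,W>0$. For a Dirichlet solution, $u'(R),v'(R)<0$, so that $X,Y\to\infty$ and $X/Y\to1$ as $t\to T$.

\subsection{Shooting}

Part (i) of the next lemma is \cite[Theorem 1.1]{BG}. We include a proof because we need to vary the exponents.

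\begin{lemma}\label{shoot}
(i) Some $\lambda\in(0,1)$ gives a G.S. or a Dirichlet solution.

(ii) Consider a convergent sequence of parameters $(\lambda,s,m,\delta,\mu)$ whose limit satisfies (\ref{sub}). If the solutions are G.S., the limit solution is a G.S., with $0<\lambda<1$ and $\delta\mu>0$. If they are Dirichlet solutions, it is a G.S. or a Dirichlet solution.
\end{lemma}

\begin{proof}
First recall that the regular solutions of $-\Delta_pu=r^au^s$ have a zero. Otherwise $X^{p-1}Z=r^{p+a}u^{s+1-p}$ is bounded. This forces $s>p-1$ and, by (\ref{sub}), $r^{N-p}u^p\to0$ at $\infty$. Then the Pohozaev function
\[
r^{N-p}u^pX^{p-1}\Big[\frac{p-1}pX+\frac Z{s+1}-\frac{N-p}p\Big],
\]
whose derivative is $(\frac{N+a}{s+1}-\frac{N-p}p)r^{N-1+a}u^{s+1}>0$, vanishes at $0$ and at $\infty$, which is absurd. The same holds for $-\Delta_qv=r^bv^m$. Thus $R<\infty$ if $\lambda\in\{0,1\}$ or $\delta\mu=0$. As the condition $X\le n_1$, $Y\le n_2$ is closed, the assertion on limits of G.S. follows.

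The set of parameters for which $R<\infty$ and $u(R)=0<v(R)$ is open. Indeed, for such parameters $Y<C_0$ on $(-\infty,T)$, while $X\to\infty$. Given $C$, nearby solutions satisfy $X>C$ and $Y<C_0$ at some time. If $C$ is large, (\ref{ric}) shows that they cease to exist while $Y$ is still bounded. This set contains $\lambda=1$. The symmetric set is open and contains $\lambda=0$. This gives the last assertion of (ii), and (i) follows from the connectedness of $[0,1]$.
\end{proof}

\section{A comparison principle\label{comp}}

We begin with one equation. The following is a form of the monotone l'H\^opital rule.

\begin{lemma}\label{one}
Let $F,\tilde F$ be continuous and positive on $[0,R)$, $R\le\infty$. Let $u,\tilde u$ be positive regular solutions of $-\Delta_pu=r^aF$ and $-\Delta_p\tilde u=r^a\tilde F$, with $u\to0$ as $r\to R$. Set $Z=r^{1+a}F/|u'|^{p-1}$, and define $\tilde Z$ likewise. If $\tilde F/F$ is nondecreasing, then $Z\le\tilde Z$, and
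\[
\Omega=u\,(X/\tilde X-1)
\]
is nonincreasing and nonnegative. If $\tilde F/F$ is increasing, then $\Omega>0$.
\end{lemma}

\begin{proof}
The quotient
\[
(\tilde u'/u')^{p-1}=\int_0^r\rho^{N-1+a}\tilde F\,d\rho\Big/\int_0^r\rho^{N-1+a}F\,d\rho
\]
is at most $\tilde F/F$, which means $Z\le\tilde Z$. It is nondecreasing, and it is increasing if $\tilde F/F$ is. Now $\Omega=\tilde uu'/\tilde u'-u$, so that $\Omega'=\tilde u\,(u'/\tilde u')'$. We conclude since $\Omega\ge-u\to0$.
\end{proof}

We call \emph{subsolution} on $[0,\tilde R)$ a positive regular solution of
\[
-\Delta_p\tilde u=K_1(r)r^a\tilde u^s\tilde v^\delta,\qquad-\Delta_q\tilde v=K_2(r)r^b\tilde u^\mu\tilde v^m,
\]
where $K_1,K_2$ are positive, continuous and nondecreasing on $[0,\tilde R)$. Subsolutions satisfy (\ref{start}), and their dilations are subsolutions. Since regular solutions decrease, any regular solution of $(S)$ with smaller exponents is a subsolution.

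\begin{proposition}\label{slide}
Let $(u,v)$ be a Dirichlet solution on $[0,R)$ and $(\tilde u,\tilde v)$ a subsolution on $[0,\tilde R)$. Then $\tilde R<\infty$, and for any $h\le\ln(\tilde R/R)$,
\begin{equation}\label{ord}
\tilde X(t+h)\le X(t),\qquad\tilde Y(t+h)\le Y(t)\qquad\text{for all }t<T.
\end{equation}
\end{proposition}

\begin{proof}
Let $I$ be the set of $h<\ln(\tilde R/R)$ for which (\ref{ord}) holds. It is relatively closed. By (\ref{start}) it contains every sufficiently negative $h$.

Let $h\in I$. Then $\tilde u(e^hr)/u(r)$ and $\tilde v(e^hr)/v(r)$ are nondecreasing, so Lemma \ref{one} applies to both equations. For the first one, $\Omega$ tends to $R|u'(R)|/\tilde X(T+h)>0$ at $R$. As $u$ is bounded, we get $X\ge(1+c)\tilde X(\cdot+h)$ on $(-\infty,T)$ for some $c>0$. The same holds for $Y$. The derivatives of $\ln\tilde X$ and $\ln\tilde Y$ are bounded on $(-\infty,t_0]$ for any $t_0<\ln\tilde R$. Therefore $I$ is open.

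Hence $I=(-\infty,\ln(\tilde R/R))$. If $\tilde R=\infty$, then $\tilde X(0)\le X(-h)\to0$ as $h\to\infty$, which is impossible. The case $h=\ln(\tilde R/R)$ follows by continuity.
\end{proof}

We call a trajectory of $(M)$ \emph{monotone} if $\alpha,\beta,\zeta,\chi\ge0$ along it. Differentiating, we find
\begin{equation}\label{der}
\begin{aligned}
\alpha_t&=X\alpha-\frac{Z\zeta}{p-1},&\qquad\zeta_t&=sX\alpha+\delta Y\beta-Z\zeta,\\
\beta_t&=Y\beta-\frac{W\chi}{q-1},&\chi_t&=\mu X\alpha+mY\beta-W\chi.
\end{aligned}
\end{equation}
On a monotone trajectory, any zero of one of these four functions is a minimum. So at a point where $X,Y,Z,W>0$,
\begin{equation}\label{cyc}
\alpha=0\ \Rightarrow\ \zeta=0\ \Rightarrow\ \beta=0\ \Rightarrow\ \chi=0\ \Rightarrow\ \alpha=0.
\end{equation}
In particular $\alpha,\beta,\zeta,\chi>0$ on any monotone regular trajectory, since it is not a fixed point.

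\begin{corollary}\label{mono}
The trajectory of a Dirichlet solution is monotone.
\end{corollary}

\begin{proof}
Proposition \ref{slide} with $(\tilde u,\tilde v)=(u,v)$ shows that $X,Y$ are nondecreasing. Then $Z,W$ are nonincreasing, by (\ref{Zint}).
\end{proof}

\section{The critical curve of system $(S)$\label{glo}}

We use the following lemma, proved in Section \ref{app}.

\begin{lemma}\label{limit}
If a G.S. is a limit of Dirichlet solutions with exponents $(\delta_j,\mu_j)\to(\delta,\mu)$, then it is monotone and fast.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{curve}]
(i), (ii) Let $\mathcal G$ be the set of $(\delta,\mu)$ for which a G.S. exists. By Lemma \ref{shoot} it is closed in $\mathbb R^2$. By Proposition \ref{slide}, a G.S. excludes the Dirichlet solutions with the same or larger exponents. By Lemma \ref{shoot}(i), a Dirichlet solution then exists exactly outside $\mathcal G$, and $\mathcal G$ is stable when $\delta$ or $\mu$ increases.

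Next we show that $\mathcal G\ne\emptyset$. Take $k>N+\max(a,b)$, and let $\tilde u,\tilde v$ be the regular solutions, vanishing at $\infty$, of
\[
-\Delta_p\tilde u=r^a\min(1,r^{-k}),\qquad-\Delta_q\tilde v=r^b\min(1,r^{-k}).
\]
Then $(\tilde X,\tilde Y)\to(n_1,n_2)$, so $\tilde X,\tilde Y\ge c>0$ for $r\ge1$. For $\delta,\mu\ge k/c$ this pair is a subsolution on $[0,\infty)$, and there is no Dirichlet solution.

It follows that each line of slope $1$ meets $\mathcal G$ in a closed half-line. The endpoints form the boundary $\Gamma$ of $\mathcal G$, which by monotonicity is a $1$-Lipschitz graph over the line $\delta+\mu=0$. By (\ref{ord}), two Dirichlet solutions in the same ball have the same $X,Y$. Their components are then proportional, and equal if $D\ne0$.\medskip

(iii) Let $(\delta,\mu)\in\Gamma$. Take Dirichlet solutions for $(\delta-1/j,\mu-1/j)$, and a subsequence along which $\lambda$ converges. The limit is a G.S., by Lemma \ref{shoot} and (ii). It is fast by Lemma \ref{limit}.

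Conversely, let $(u,v)$ be a fast G.S., and suppose that $(\delta,\mu)\notin\Gamma$. Then there is a G.S. $(\tilde u,\tilde v)$ for some $\tilde\delta<\delta$, $\tilde\mu<\mu$. Set $\tilde f=s\tilde X+\tilde\delta\tilde Y$ and $\tilde g=\tilde\mu\tilde X+m\tilde Y$.

We claim that $\bar X:=\sup\tilde X\le X_\infty$. This is clear if $X_\infty=n_1$. Otherwise $Y_\infty=n_2$ and $s\le p-1$. By (\ref{Zint}), $Z$ has a limit, which must be $(p-1)(n_1-X_\infty)>0$. So $\zeta\to0$, that is,
\[
(p-1-s)X_\infty=\delta n_2-p-a.
\]
Also (\ref{Zint}) gives $\tilde Z\ge N+a-s\bar X-\tilde\delta n_2$. Taking a sequence along which $\tilde X\to\bar X$ and $\tilde X_t\to0$, we get
\[
(p-1-s)\bar X\le\tilde\delta n_2-p-a<(p-1-s)X_\infty,
\]
and the claim follows. In the same way $\sup\tilde Y\le Y_\infty$. Thus $\sup\tilde f<f(\infty)$ and $\sup\tilde g<g(\infty)$.

Let $I$ be the closed set of $h$ such that $\tilde f(\cdot+h)\le f$ and $\tilde g(\cdot+h)\le g$ on $\mathbb R$. By the last inequalities and (\ref{start}), it contains every sufficiently negative $h$. For $h\in I$, Lemma \ref{one} gives (\ref{ord}), hence
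\[
f-\tilde f(\cdot+h)\ge(\delta-\tilde\delta)Y>0,\qquad g-\tilde g(\cdot+h)\ge(\mu-\tilde\mu)X>0.
\]
Then $f\ge(1+c)\tilde f(\cdot+h)$ and $g\ge(1+c)\tilde g(\cdot+h)$ on $[0,\infty)$, for some $c>0$. The same is true on $(-\infty,0]$, because the functions $\Omega$ of Lemma \ref{one} are now positive and nonincreasing. Since $\ln\tilde f$ and $\ln\tilde g$ have bounded derivatives, $I$ is open. So $I=\mathbb R$, and $\tilde f(0)\le f(-h)\to0$ as $h\to\infty$, a contradiction.
\end{proof}

\section{The system of Laplacians\label{lap}}

In Sections \ref{lap}--\ref{bih} we take $p=q=2$ and $a=b$. As in \cite[Remark 2.4]{BG}, the variable $r^{1+a/2}$ reduces the problem to $a=0$ in dimension $2(N+a)/(2+a)$, without changing $\varrho$. So we assume $a=0$ and set $n=N-2$; then $\varrho=2/n$.

We call \emph{extremal} a Dirichlet solution, or a fast G.S. obtained as a limit in the proof of Theorem \ref{curve}(iii). An extremal solution exists whenever $(\delta,\mu)$ is on or under $\Gamma$, and it satisfies $\alpha,\beta,\zeta,\chi>0$.

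\subsection{Comparison of the components}

We set
\begin{gather*}
P=\delta+1-m,\qquad Q=\mu+1-s,\qquad z=XZ,\qquad w=YW,\qquad\nu=r^nuv,\\
d=Y-X,\qquad H=QX-PY=\big(\ln\tfrac zw\big)_t,\qquad\theta=\alpha-\beta=\big(\ln\tfrac XY\big)_t.
\end{gather*}
For any function $F$ let $\partial F=\nu^{-1}(\nu F)_t=F_t+(n-X-Y)F$. System $(M)$ gives
\begin{equation}\label{rules}
\begin{gathered}
\partial X=z-XY,\qquad\partial Y=w-XY,\qquad\partial(XY)=zY+wX-nXY,\\
\partial z=z(N-sX-(\delta+1)Y),\qquad\partial w=w(N-(\mu+1)X-mY).
\end{gathered}
\end{equation}
Since $Z=W+d+\theta$ and $\chi=\zeta+H-\theta$, we deduce from (\ref{der}) that
\begin{equation}\label{theta}
\theta_t=(Y-W-\zeta)\theta-d(\alpha+\zeta)+WH.
\end{equation}

The functions $X,Y,Z,W$ are analytic in $r^2$ on $[0,R^2)$; near $0$ this follows by applying the contraction of Section \ref{red} to holomorphic functions of $r^2$. So the zeros of a polynomial in $X,Y,Z,W$ can accumulate only at $T$, unless it vanishes along the whole trajectory. This will allow us to argue by induction on its successive intervals of constant sign.

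The next lemma is a version, for the logarithmic derivatives, of the comparison between $u$ and $v$ found in \cite{B}.

\begin{lemma}\label{sector}
If $Q>P$, any extremal solution satisfies $d>0$ and $H>0$. In particular $Y_\infty=n$ if it is a G.S.
\end{lemma}

\begin{proof}
We first prove that $d\ge0$.

$\bullet$ Case $Q\ge0$. The function $\nu d=r^{N-1}(u'v-uv')$ tends to $0$ at $-\infty$ and at $T$, and $(\nu d)_t=\nu(w-z)$. On a component of $\{d<0\}$ we have $H=(Q-P)Y-Qd>0$, so $z/w$ increases. Then $(\nu d)_t$ cannot pass from negative to positive values, although it must. So there is no such component.

$\bullet$ Case $Q<0$. Here $\delta<m$, and it is enough to consider Dirichlet solutions. Let $\tilde v$ be the regular solution of
\[
-\Delta\tilde v=\exp\Big(-\int_{-\infty}^{\ln r}\max(f,g)\,dt\Big),\qquad\tilde v(R)=0.
\]
By Lemma \ref{one}, $\tilde Y\ge\max(X,Y)$. As $s<\mu+(m-\delta)$, we get $\max(f,g)\le\mu X+m\tilde Y$; also $f\le sX+\delta\tilde Y$. Thus $(u,\tilde v)$ is a subsolution on $[0,R)$. Proposition \ref{slide} gives $Y\ge\tilde Y\ge X$.

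At a zero of $d$ we would have $z=w$ and $H>0$, so that $\nu d$ would become negative. Hence $d>0$.

Now suppose that $H(t_0)\le0$. By (\ref{theta}), $\theta_t<0$ wherever $\theta=0$ and $H\le0$; and $(H/Y)_t$ has the sign of $\theta$. If $\theta(t_0)>0$, it follows that $\theta>0>H$ on $(-\infty,t_0)$. Then (\ref{theta}) gives $\theta_t<0$ near $-\infty$, which contradicts $\theta(-\infty)=0$. If $\theta(t_0)\le0$, then $\theta<0$ and $H<0$ on $(t_0,T)$, and $X/Y$ has a limit smaller than $1$. So the solution is a G.S. with $X_\infty<Y_\infty=n$. Then $w\to0$ while $z$ has a positive limit, which contradicts $H<0$.
\end{proof}

\subsection{A nonexistence result}

We use the Pohozaev functions of the critical scalar equation:
\[
U=r^nu^2E_1,\quad E_1=z-\frac NnX(n-X);\qquad V=r^nv^2E_2,\quad E_2=w-\frac NnY(n-Y).
\]
They vanish at $t=-\infty$ and satisfy
\begin{gather}
U_t=r^nu^2z\,[(\sigma-s)X-\delta Y],\qquad V_t=r^nv^2w\,[(\sigma-m)Y-\mu X],\label{UV}\\
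\beta=2-\frac{2Y}n+\frac{E_2}Y,\qquad\theta=\frac{E_1}X-\frac{E_2}Y+\frac{2d}n.\label{bt}
\end{gather}

\begin{proof}[Proof of Theorem \ref{spec}]
If $Q=P$, then $s+\delta=\mu+m\le\sigma$. When the inequality is strict, $\lambda=1/2$ gives a Dirichlet solution with $u=v$, and there is no G.S. By symmetry we may then assume $Q>P$. Suppose that a G.S. exists. Decreasing $\delta$, we reach $\Gamma$, so we may take it extremal.

Let $J=\mu X-(\sigma-m)Y$, $\kappa=(\sigma-s)/\mu$ and $\rho=\kappa u^2z/(v^2w)$. The hypothesis on $\delta\mu$ and Lemma \ref{sector} give
\[
V_t=-r^nv^2wJ,\qquad U_t\ge-\rho V_t,\qquad\rho_t=(2d+H)\rho>0.
\]
Since $Y_\infty=n$, we have $V\to0$ at $\infty$.

The three inequalities $U\ge0$, $V\le0$, $J\ge0$ never hold together. Indeed they imply $\theta>0$, by (\ref{bt}). So from that time on, $J/Y$, $U$ and $-V$ would increase, and $V$ could not tend to $0$. Consequently $J<0$ and $V>0$ near $-\infty$. As long as $V>0$ we have $(U+\rho V)_t\ge\rho_tV>0$. At a first zero of $V$ we would get $U>0$ and $J\ge0$, which is excluded. Therefore
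\[
U+\rho V=r^nu^2z\,(E_1/z+\kappa E_2/w)
\]
is positive and increasing on $\mathbb R$.

On the other hand $(\ln(r^nv^2w))_t\to-n-\chi_\infty<0$, so l'H\^opital's rule gives $E_2/w\to J_\infty/(n+\chi_\infty)$. If $X_\infty>n/2$, then $U+\rho V=O(r^nu^2)\to0$. If $X_\infty\le n/2$, then $E_1/z\to-2/n$ and $\delta n=2+(1-s)X_\infty$. Hence
\[
\kappa J_\infty\le(\sigma-s)X_\infty-\delta n=4X_\infty/n-2\le0,
\]
and $U+\rho V<0$ near $\infty$. Both cases are contradictory.
\end{proof}

\section{The nonvariational system $(SN)$\label{NV}}

Now $m=s>0$. For $\delta=\mu$, the value $\lambda=1/2$ gives $u=v$. This is a Dirichlet solution if $\delta<\delta_*$, and the classical explicit G.S. if $\delta=\delta_*$. This proves Theorem \ref{main}(i). In the sequel we assume, by symmetry, that $\mu>\delta$, that is, $Q>P$.

\subsection{Existence of ground states}

Let $(\delta,\mu)\in\mathcal H_s$, and set $\varepsilon=1-s$, $L=P+Q$, $\Sigma=QX+PY$. Then
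\[
P>\max(0,\varepsilon),\qquad D=PQ-\varepsilon L,\qquad(N-ns)L=nPQ.
\]
We use the following variant of the energy function of \cite{BG}:
\begin{align*}
\Psi&=Qz+Pw+(PQ+sL)XY-s\,dH-N\Sigma\\
&=QX\zeta+PY\chi-DXY.
\end{align*}
The two expressions agree because $QX^2+PY^2=LXY-dH$. We compute $\partial\Psi$ from the first one, using (\ref{rules}) and $\partial(dH)=(w-z)H+dH_t$. The terms in $z$ and $w$ cancel, and the coefficient of $XY$ is $(N-ns)L-nPQ=0$. There remains
\begin{equation}\label{dPsi}
\partial\Psi=-s\,dH_t=-s\,d\,(H\beta+QX\theta).
\end{equation}
On an extremal solution, $\nu\Psi$ is therefore decreasing where $\theta\ge0$. The main point is that the quotient $\varphi=\Psi/\Sigma$ can be controlled across the remaining intervals. Note that $\varphi(-\infty)=0$.

\begin{lemma}\label{gap}
Consider an extremal solution, and a component $(t_1,t_2)$ of $\{\theta<0\}$. Then $t_2<T$ in the Dirichlet case. In every case
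\[
\varphi(t_2)<\varphi(t_1)\qquad\text{or}\qquad\varphi(t_2)\le-1,
\]
the values at $\pm\infty$ being understood as limits.
\end{lemma}

\begin{proof}
The first assertion holds because $X/Y<1$ and $X/Y\to1$ at $T$. We have
\[
\Psi=\Sigma\zeta+PY(H-\theta)-DXY,\qquad\alpha-\zeta=2+\varepsilon(X+Y)-PY.
\]
Together with $H+\Sigma=2QX$ and $\Sigma(X+Y)=2LXY-dH$, this yields
\[
\Sigma(\alpha+\zeta)=2\Psi+2\Sigma-H(PY+\varepsilon d)+2PY\theta.
\]
We insert this identity and $W=Z-d-\theta$ in (\ref{theta}). With $x=d/X$, we obtain
\begin{equation}\label{key}
\theta_t=c\,\theta+d\,(AB-2-2\varphi),
\end{equation}
where $c=Y-W-\zeta-H-2PYd/\Sigma$ and
\[
A=\frac HX=Q-P-Px>0,\qquad B=\frac Zx-X\,\frac{Q-\varepsilon x}{L+Px}.
\]

At $t_2$ we have $\theta=0$, $\theta_t\ge0$ and $d>0$. This includes the case $t_2=\infty$, where the trajectory tends to a fixed point with $0<X_\infty<Y_\infty$. Hence
\begin{equation}\label{right}
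2+2\varphi(t_2)\le AB(t_2).
\end{equation}
On $(t_1,t_2)$ the functions $x$ and $d=xX$ increase, so $A$ and $Z-d$ decrease. As $Z-d=W\ge0$ at $t_2$, we have $Z>xX$ on the interval. Now
\[
B_t=\frac{Z_t}x-X_t\,\frac{Q-\varepsilon x}{L+Px}-x_t\Big[\frac Z{x^2}-X\,\frac{\varepsilon L+PQ}{(L+Px)^2}\Big].
\]
Here $Q-\varepsilon x>Q-Px>0$. The bracket is positive, because $\varepsilon L+PQ<2PL$ and $(L+Px)^2\ge4PLx$. Thus $B$ decreases.

If $B(t_2)\le0$, then (\ref{right}) gives $\varphi(t_2)\le-1$. Otherwise $AB$ is decreasing, and it remains to check that $AB(t_1)\le2+2\varphi(t_1)$. For finite $t_1$ this follows from (\ref{key}), since $\theta=0$ and $\theta_t\le0$ there. If $t_1=-\infty$ and the inequality failed, (\ref{key}) would give $\theta_t>0$ near $-\infty$, because $c\to-N$. This is incompatible with $\theta<0=\theta(-\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
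By Theorem \ref{curve}, it is enough to show that there is no extremal solution when $(\delta,\mu)\in\mathcal H_s$ and $\mu>\delta$. Suppose that there is one. We start from $\nu\Psi=\varphi=0$ at $-\infty$, and apply (\ref{dPsi}) and Lemma \ref{gap} on the successive intervals where $\theta\ge0$ and $\theta<0$. By induction, $\varphi<0$ at every point where $\theta\ge0$.

$\bullet$ For a Dirichlet solution, such points exist arbitrarily close to $T$. But $\nu\Psi\to(PQ+sL)R^Nu'(R)v'(R)>0$, a contradiction.

$\bullet$ For a G.S., the trajectory tends to a fixed point with $Y_\infty=n$. Letting $t\to\infty$ in (\ref{dPsi}), we get $X_\infty\Psi(\infty)=0$, so $\varphi(\infty)=0$. By Lemma \ref{gap}, $\theta$ cannot then be negative on a neighbourhood of $\infty$. Since $(\ln\nu\Sigma)_t\to-X_\infty<0$, for large $t$ in the set $\{\theta\ge0\}$ we have
\[
\varphi_t=\partial\Psi/\Sigma-\varphi\,(\ln\nu\Sigma)_t<0.
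\]
With Lemma \ref{gap}, this shows that $\max(\varphi,-1)$ is negative and eventually nonincreasing on the unbounded set $\{\theta\ge0\}$. This contradicts $\varphi(\infty)=0$.
\end{proof}

\begin{remark}\label{cs}
Let $(\delta,\mu)$ be on or above $\mathcal C_s$, with $\mu\ge\delta$. Then $\delta>\varrho$ and $(\delta-\varrho)(\mu-\varrho+s/2)\ge(1+\varrho)(1+\varrho-s/2)$, which implies
\[
(\delta-\varrho)(\mu-\varrho)\ge(1+\varrho-s/2)^2.
\]
For $s<1+\varrho$, Theorem \ref{main}(ii) lowers the right-hand side to $(1+\varrho-s)^2$, and this constant is optimal by (i). For $s\ge1+\varrho$ we have $\delta_*\le\varrho$, so (i) and Theorem \ref{curve} already give a larger region.
\end{remark}

\subsection{Nonexistence of ground states}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $e=\varrho-s/2$. If $e\le0$, then $(\delta-e)(\mu-e)\ge(\sqrt{\delta\mu}-e)^2$. So $\delta\mu\le\delta_*^2$ on and under $\mathcal L_s$, and Theorem \ref{spec} applies. Assume now $e>0$. By monotonicity it is enough to consider the half $\mu>\delta$ of $\mathcal L_s$.

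On this half, $\delta\to e$ as $\mu\to\infty$, and there is no G.S. for large $\mu$. Indeed, if $s\le1$, a G.S. satisfies
\[
nN\ge z=\lambda r^2u^{s-1}v^\delta\ge c\,r^{2-n\delta}\qquad(r\ge1)
\]
with $c>0$, hence $\delta\ge\varrho>e$. If $s>1$, \cite[Proposition 5.5]{BG} states that there is no G.S. when $D>0$ and $s+2\delta<\sigma$; and here $s+2e=\sigma-1$. By connectedness, it remains to show that this half of $\mathcal L_s$ does not meet $\Gamma_s$.

Suppose that it does, and consider an extremal G.S. Set
\[
K=\delta_*-e=1+e,\qquad k=\frac{\delta-e}K=\frac K{\mu-e}<1,\qquad G=X-kY.
\]
The brackets in (\ref{UV}) are then $KG-ed$ and $ed-KG/k$. Let $\Phi=E_1+kE_2+K\,dG$. Up to a constant factor, $\nu\Phi$ is the energy function of \cite[Section 7]{BG}. From (\ref{UV}) and $\partial(dG)=(w-z)G+dG_t$ we get
\begin{equation}\label{dPhi}
\frac2s\,\partial\Phi=d\,[(n-X)G+kYd]=d\,[(n-X-Y)G+(1-k)XY].
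\end{equation}
We claim that on each of the successive intervals where $G\ge0$ or $G<0$, the function $\nu\Phi$ is larger at the right end than at the left end. This is a contradiction, since $\nu\Phi\to0$ at $\pm\infty$.

Where $G\ge0$ the claim is clear from (\ref{dPhi}). Let $(t_1,t_2)$ be a component of $\{G<0\}$. By induction, $t_1=-\infty$ or $\Phi(t_1)>0$. On this interval $U$ decreases and $V$ increases. Let us show that
\begin{equation}\label{two}
E_2>0\qquad\text{and}\qquad E_1/X<E_2/Y\qquad\text{on }(t_1,t_2).
\end{equation}
If $t_1=-\infty$, then $U<0<V$ and (\ref{two}) holds. Otherwise, at $t_1$ we have $X=kY$ and $\theta\le0$. So $E_1<kE_2$ by (\ref{bt}), while $E_1+kE_2=\Phi>0$. Thus both inequalities hold at $t_1$, and the first one persists. At a first point where $E_1/X=E_2/Y$, we would have $Z-W=Nd/n$, and by (\ref{UV})
\[
(E_2/Y-E_1/X)_t>(d+Z-W)E_2/Y>0,
\]
which is impossible. This proves (\ref{two}).

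By (\ref{bt}) we get $\beta>2-2Y/n$ and $\theta<2d/n$. Therefore
\begin{align*}
\partial(-dG)&=-dG\,(n-X-Y+2\beta)-X(d-G)\theta\\
&\ge-dG\Big(n+4-X-Y-\frac{4Y}n\Big)-\frac2n\,dX(d-G).
\end{align*}
Using (\ref{dPhi}) and $d+G=(1-k)Y$, we conclude that
\[
\partial\Big(\frac2s\,\Phi-\frac n{n+4}\,dG\Big)\ge\frac{n+2}{n+4}\,(1-k)\,dXY>0.
\]
Since $\nu\,dG$ vanishes at $t_1$ and at $t_2$, finite or not, the claim follows.
\end{proof}

\section{Perturbation of the biharmonic equation\label{bih}}

\begin{proof}[Proof of Proposition \ref{trans}]
By Theorem \ref{main}, $\mu(s)$ is well defined for small $s$ and tends to $5$. Take an extremal G.S. for $(1,\mu(s))\in\Gamma_s$. Multiplying (\ref{rules}) by $\nu$ and integrating on $\mathbb R$, we find $\int\nu z=\int\nu w=\int\nu XY$, and then
\begin{equation}\label{mean}
\frac{6-sI_1}2+\frac{6-sI_2}{\mu(s)+1}=4,\qquad I_1=\frac{\int\nu zX\,dt}{\int\nu z\,dt},\quad I_2=\frac{\int\nu wY\,dt}{\int\nu w\,dt}.
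\end{equation}
By Lemma \ref{shoot}, any sequence $s\to0$ has a subsequence along which the solutions converge to a G.S. for $(s,\delta,\mu)=(0,1,5)$. This G.S. is unique up to scaling, see \cite{HV} or \cite[Theorem 1.4]{BG}. Up to a dilation and constant factors it is
\[
u=(1+r^2)^{-1},\qquad v=(3+r^2)(1+r^2)^{-3}.
\]
For this solution $X+Y\to6$. By monotonicity, the approximating solutions satisfy $X+Y>5$ after some fixed time. Then $\nu\le C\min(r^4,r^{-1})$ uniformly, and $I_1,I_2$ converge.

In the variable $\tau=r^2/(1+r^2)$, the limit solution satisfies
\[
X=2\tau,\qquad Y=4\tau+\frac{4\tau(1-\tau)}{3-2\tau}.
\]
The measures $\nu z\,dt$ and $\nu w\,dt$ are proportional to $\tau^2(3-2\tau)^2d\tau$ and $\tau^2(1-\tau)^2d\tau$. Hence
\[
I_1\to\frac{31}{24},\qquad I_2\to2+120\int_0^1\frac{\tau^3(1-\tau)^3}{3-2\tau}\,d\tau=\frac{121}4-\frac{405}{16}\ln3.
\]
By (\ref{mean}), $\mu(s)=5-(3I_1+I_2)s+O(s^2)$, which gives the expansion.

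Suppose that a nonzero polynomial with algebraic coefficients vanishes on the curve. Then its lowest homogeneous part at $(0,5)$ vanishes at $(1,\mu'(0))$. This is impossible, since $\ln3$ is transcendental.
\end{proof}

\textbf{Open problem.} All our results concern radial solutions. We do not know whether $(SN)$ can have a nonradial positive entire solution under $\Gamma_s$. For $s=0$ this is the question treated in \cite{OA}.

\section{Study of the limit fixed point\label{app}}

This section uses only Sections \ref{red} and \ref{comp}. The idea is that a front cannot split at an unstable intermediate state, as in the theory of bistable waves \cite{FZ}.\medskip

\begin{proof}[Proof of Lemma \ref{limit}]
By Corollary \ref{mono} the G.S. is monotone. So it tends to a fixed point $M_\infty$ of $(M)$, with $X_\infty,Y_\infty>0$ and
\[
Z_\infty=(p-1)(n_1-X_\infty),\qquad W_\infty=(q-1)(n_2-Y_\infty).
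\]
Suppose that it is not fast. Up to symmetry there are two cases.

$\bullet$ Case A: $Z_\infty,W_\infty>0$. At $M_\infty$ we have $f=(p-1)X+p+a$ and $g=(q-1)Y+q+b$. So we can choose $\bar\zeta,\bar\chi>0$ such that, at $M_\infty$,
\begin{equation}\label{A}
(p-1)X<Z\bar\zeta<sX+\delta Y,\qquad(q-1)Y<W\bar\chi<\mu X+mY.
\end{equation}
We set $\omega=\min(\alpha,\beta,\zeta/\bar\zeta,\chi/\bar\chi)$.

$\bullet$ Case B: $Z_\infty>0$, $Y_\infty=n_2$ and $s>p-1$. We choose $\bar\zeta$ such that $(p-1)X<Z\bar\zeta<sX$ at $M_\infty$, and set $\omega=\min(\alpha,\zeta/\bar\zeta)$.

For large $j$, these inequalities persist with $(\delta_j,\mu_j)$ in a fixed small neighbourhood $\mathcal U$ of $M_\infty$. Let $\omega_j>0$ be the function $\omega$ along the $j$-th Dirichlet trajectory. By (\ref{der}), in $\mathcal U$ any function which realizes the minimum $\omega_j$ has a nonzero derivative: it is negative for $\alpha,\beta$ and positive for $\zeta,\chi$. So $\omega_j$ has no local minimum while the trajectory is in $\mathcal U$.

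Fix a small $\eta>0$, then a large $t_0$. Define $t_j\to\infty$ by $(X_j+Y_j)(t_j)=X_\infty+Y_\infty+\eta$. By monotonicity, and since $Z_j\ge(p-1)(n_1-X_j)$ and $W_j\ge(q-1)(n_2-Y_j)$, the $j$-th trajectory stays in $\mathcal U$ on $[t_0,t_j]$ for large $j$. Hence
\[
\omega_j(t)\ge\min(\omega_j(t_0),\omega_j(t_j))\qquad\text{on }[t_0,t_j].
\]
Along the G.S., $\omega(t_0)>0$ and $\omega(t)\to0$ as $t\to\infty$. It follows that $\omega_j(t_j)\to0$.

Let $M^*=(X^*,Y^*,Z^*,W^*)$ be a limit point of the positions at times $t_j$. The trajectory through $M^*$ is locally a limit of monotone trajectories, so it is monotone near $M^*$; and $\omega(M^*)=0$. The numbers $x=X^*-X_\infty$ and $y=Y^*-Y_\infty$ are nonnegative, with $x+y=\eta$.

In case A, (\ref{cyc}) shows that $M^*$ is a fixed point. Thus
\[
(p-1)x=sx+\delta y,\qquad(q-1)y=\mu x+my,
\]
and then $x,y>0$. If $x/X_\infty\le y/Y_\infty$, the first equality contradicts (\ref{A}). Otherwise the second one does.

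In case B, (\ref{der}) gives $\zeta=0$ at $M^*$, and then $\alpha=\beta=0$, since $s,\delta>0$. From $\beta=0$ we get $Y^*\le n_2$, so $y=0$ and $x=\eta$. From $\alpha=\zeta=0$ we get $(p-1)x=sx$, which contradicts $s>p-1$.
\end{proof}

\end{document}
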